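\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newcommand{\dd}{\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\vf}[1]{\langle #1\rangle}
\newtheorem{prop}{Proposition}
\newtheorem{re}{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof.}}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{On the global Hamiltonization of the St\"{u}bler model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the rolling of a heavy uniform ball on a vertical cylinder of arbitrary cross-section is Hamiltonian, in the original time, with respect to a global Poisson bivector of generic rank four that is polynomial in momenta. For convex cylinders a reducing multiplier gives rank four at every point. The multiplier can be removed for elliptic cylinders, but not for generic ones. For free rolling on any surface, we show that no smooth Hamiltonization with the energy as Hamiltonian exists near a state of rest at a non-umbilic point.
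\end{abstract}

\section{Introduction}
Let $X$ be a vector field with a first integral $H$ on a manifold $\mathcal M$. To Hamiltonize $X$ means to find a bivector $P$ and a function $N$ such that
\begin{equation}\label{ham}
X=N\,P\dd H\,,\qquad [P,P]=0\,,
\end{equation}
where $[.,.]$ denotes the Schouten bracket. The reducing multiplier $N$ describes a change of time, and for $N=1$ the field $X$ is Hamiltonian. Our conventions are
\[
(A\wedge B)\,\dd G=B(G)A-A(G)B\,,\qquad \{F,G\}=(P\dd G)(F)\,,
\]
and smooth means $C^\infty$. Problem (\ref{ham}) is trivial near a point where $X\neq0$ and $\dd H\neq0$. Its content lies near invariant sets and on the whole of $\mathcal M$, see \cite{av21,bbm11}.

We shall use a variant of the Hojman construction \cite{hoj96,bbm16}. If $Q$ is a Poisson bivector and $A,B$ are vector fields, then
\begin{equation}\label{hoj}
[A,B]\wedge A\wedge B=0\,,\quad \mathcal L_AQ=\mathcal L_BQ=0
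\qquad\Rightarrow\qquad A\wedge B+Q\ \mbox{ is Poisson}.
\end{equation}
Indeed, $[A\wedge B,A\wedge B]$ is a multiple of $[A,B]\wedge A\wedge B$, while $[A\wedge B,Q]$ is a combination of $\mathcal L_AQ\wedge B$ and $A\wedge\mathcal L_BQ$.

The St\"{u}bler model \cite{rou55,stub09} describes a uniform ball rolling on a cylinder, and its phase space has dimension five. For a circular cylinder one can reduce once more by rotations, and the rank-two brackets on the quotient are well understood \cite{bal14,by21,bmk02,ram04}. For an arbitrary cross-section, rank-two brackets were constructed by Tsiganov \cite{ts13}; in a gravitational field such a bracket also follows at once from Hojman's theorem. The closest result to ours is the main proposition of \cite{ts13}, which gives rank-four bivectors $P^{(1,2)}$ and a decomposition
\begin{equation}\label{old}
X=N\,P^{(j)}\dd H+\eta_j\,\p_z\,,\qquad j=1,2\,,
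\end{equation}
where $\p_z$ generates translations along the cylinder. This decomposition holds only without gravity, the Casimir functions are multivalued, and the last term remains. Related decompositions are discussed in \cite{bmt14,ts13b}.

Our purpose is to replace (\ref{old}) by (\ref{ham}) on the whole phase space and to find the limits of such a representation.
\begin{itemize}
\item With gravity, (\ref{ham}) holds with $N=1$ for every cross-section. The bivector is polynomial in momenta and has rank four except on the hypersurface of vertical motions (Proposition \ref{p-main}).
\item For every convex cross-section there is a polynomial bivector of rank four at every point, with a multiplier that depends only on the position on the cross-section (Proposition \ref{p-convex}). Under mild assumptions we find all such multipliers (Propositions \ref{p-suff} and \ref{p-nec}). The value $N=1$ is possible for ellipses and impossible for generic ovals (Proposition \ref{p-ell}).
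\item Without gravity, (\ref{ham}) holds with $N=1$ outside the states of rest. At these states there is an obstruction, which applies to any surface that is not totally umbilic (Propositions \ref{p-free} and \ref{p-no}).
\item For any potential $U(z)$ bounded from below, (\ref{ham}) holds with an explicit multiplier outside the vertical motions (Proposition \ref{p-pot}).
\end{itemize}

\section{Homogeneous ball on a surface}
Take a ball of mass $m$, radius $R$ and moment of inertia $\mu>0$, whose center is constrained to a smooth surface $\Sigma$. Let $\gamma$ be the unit normal directed from the contact point to the center, $V$ the velocity of the center and $\omega$ the angular velocity. The shape operator $S$ of $\Sigma$ is defined by $\dot\gamma=-SV$.

The rolling constraint is $V=R\,\omega\times\gamma$. If the force $\mathcal F$ acts at the center, the angular momentum about the contact point satisfies \cite{bmk02}
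\[
M=\frac{\mu+mR^2}{R}\,\gamma\times V+\mu(\omega,\gamma)\gamma\,,\qquad
\dot M=mR\,\dot\gamma\times V+R\,\gamma\times\mathcal F\,.
\]
We put
\[
\nu=\sqrt{\frac{\mu}{\mu+mR^2}}\in(0,1)\,,\qquad w=-\nu R\,(\omega,\gamma)\,,\qquad
\mathcal F=-\frac{\mu+mR^2}{R^2}\,\nabla U\,.
\]
The tangent and normal components of the equation for $M$ then give
\begin{equation}\label{surf}
\nabla_tV=\nu w\,\gamma\times SV-\mathrm{grad}_\Sigma U\,,\qquad \dot w=\nu\,(\gamma\times V,SV)\,,
\end{equation}
where $\nabla_t$ is the covariant derivative on $\Sigma$. Up to a constant factor, the mechanical energy is
\[
H=\tfrac12\bigl(|V|^2+w^2\bigr)+U\,.
\]
For a solid ball $\nu^2=2/7$, and for a thin shell $\nu^2=2/5$. In both cases $\nu$ is irrational.

\subsection{St\"{u}bler model}
Let $\Sigma=\Gamma\times\mathbb R$, where $\Gamma$ is a smooth simple closed plane curve of length $L$, with arc length $s$, unit tangent $e_s$ and inner normal $\gamma=e_z\times e_s$. The angle $\phi(s)$ of the tangent increases by $2\pi$ along $\Gamma$, and we set
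\[
k(s)=\nu\phi'(s)\,.
\]
The curve is convex if $k\geq0$ and strictly convex if $k>0$. For $V=ue_s+ve_z$ and $U=U(z)$, equations (\ref{surf}) become
\begin{equation}\label{eqm}
\dot s=u\,,\qquad \dot u=0\,,\qquad \dot z=v\,,\qquad \dot v=-kuw-U'(z)\,,\qquad \dot w=kuv\,.
\end{equation}
They define a vector field $X$ on $\mathcal M=(\mathbb R/L\mathbb Z)\times\mathbb R^4$. For strictly convex $\Gamma$ this manifold is the physical level $(\gamma,\gamma)=1$ of the six-dimensional space used in \cite{ts13}. The variables $u,v,w$ are linear in $M$, and we call them momenta. In particular, $u$ is proportional to $M_3$.

It is convenient to put $\zeta=v+iw$ and, for any complex function $\psi$,
\[
\vf{\psi}=\Rea\psi\,\p_v+\Ima\psi\,\p_w\,.
\]
Indices $1$ and $2$ on a complex function or form denote its real and imaginary parts.

Since $e^{2\pi i\nu}\neq1$, the equation
\begin{equation}\label{a-eq}
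a'=1+ika
\end{equation}
has exactly one $L$-periodic solution $a=a_1+ia_2$. Integrating $(ae^{-i\nu\phi})'=e^{-i\nu\phi}$ over a period, we find
\begin{equation}\label{a-int}
a(s)=\frac{i}{2\sin\pi\nu}\int_s^{s+L}e^{-i\nu x(t)}\,\dd t\,,\qquad x(t)=\phi(t)-\phi(s)-\pi\,.
\end{equation}
We need two properties of this function:
\begin{equation}\label{a-prop}
(|a|^2)'=2a_1\,,\qquad\mbox{and}\qquad a_2>0\quad\mbox{if $\Gamma$ is convex.}
\end{equation}
The first follows from (\ref{a-eq}). For the second, note that $\int\cos x\,\dd t=0$ because $\Gamma$ is closed. Hence
\[
2a_2\sin\pi\nu=\int_s^{s+L}(\cos\nu x-\cos x)\,\dd t\,.
\]
For a convex curve $|x|\leq\pi$, so the integrand is positive wherever $x\neq0$.

In a gravitational field $U=gz$, $g\neq0$, we have $\dot\zeta=iku\zeta-g$. Therefore
\begin{equation}\label{eta}
\eta=u\zeta+ga(s)\qquad\mbox{satisfies}\qquad \dot\eta=iku\,\eta\,,
\end{equation}
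and
\[
J=g^{-2}|\eta|^2
\]
is a single-valued first integral. This is a form of the known theorem that the height is bounded when $u\neq0$ \cite{bmk02,cccf}. The integrals $J_{1,2}$ of \cite{ts13} correspond to the real and imaginary parts of the multivalued function $u^{-1}\eta e^{-i\nu\phi}$.

\section{Rank-four Poisson structures for the heavy ball}
In this section and the next, $U=gz$ with $g\neq0$. We can then replace $z$ by $H$, and partial derivatives refer to the global coordinates $(s,u,v,w,H)$ unless stated otherwise. In these coordinates
\begin{equation}\label{X}
X=u\,\p_s+\vf{iku\zeta-g}\,.
\end{equation}
This field vanishes nowhere and commutes with $\p_H$. The fields $\p_v$ and $\p_w$ are not symmetries, but
\begin{equation}\label{area}
[X,\p_v]=-ku\,\p_w\,,\quad [X,\p_w]=ku\,\p_v\qquad\Rightarrow\qquad \mathcal L_X(\p_v\wedge\p_w)=0\,.
\end{equation}

\begin{prop}\label{p-main}
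For any cross-section $\Gamma$ and any constant $c\neq0$, the relations
\begin{equation}\label{br}
\{s,z\}=\frac ug\,,\qquad \{z,v\}=1+\frac{(ku+c)w}{g}\,,\qquad
\{w,z\}=\frac{(ku+c)v}{g}\,,\qquad \{v,w\}=c\,,
\end{equation}
with all other brackets of $s,u,z,v,w$ equal to zero, define a Poisson bivector $P$ on the whole of $\mathcal M$. It satisfies
\[
X=P\dd H\,,\qquad P\dd u=0\,,
\]
and has rank four for $u\neq0$.
\end{prop}
\begin{proof}
By (\ref{hoj}) and (\ref{area}), the bivector
\begin{equation}\label{family}
X\wedge\alpha(H)\p_H+\beta(u,J)\,\p_v\wedge\p_w
\end{equation}
is Poisson for all smooth $\alpha$ and $\beta$. It maps $\dd H$ to $\alpha X$ and $\dd u$ to zero. Let $P$ correspond to $\alpha=1$, $\beta=c$. Then
\[
P\wedge P=2cu\,\p_s\wedge\p_H\wedge\p_v\wedge\p_w\,,
\]
which gives the rank. The brackets (\ref{br}) follow from $g\{\cdot,z\}=\{\cdot,H\}-v\{\cdot,v\}-w\{\cdot,w\}$.
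\end{proof}

\begin{re}
The family (\ref{family}) is a linear space, so
\[
P'=H\,X\wedge\p_H+J\,\p_v\wedge\p_w
\]
is compatible with $P$, and $X=P'\dd\ln|H|$ for $H\neq0$. The integrals $H$ and $J$ commute in both brackets. Thus, for $uHJ\neq0$, the invariant tori form a bi-Lagrangian foliation of the kind proposed at the end of \cite{ts13}.
\end{re}

\begin{re}
In \cite{ts13} the integrals $J_1$ and $J_2$ are required to commute. With respect to (\ref{br}) their bracket is a nonzero constant, so there is no conflict with the restriction $U=0$ found there.
\end{re}

\section{Poisson structures of constant rank}
The rank of (\ref{br}) drops at $u=0$, where the ball moves along a generator. We call a smooth nowhere vanishing function $N(s)$ \emph{admissible} if (\ref{ham}) holds with a smooth Poisson bivector that has rank four at every point of $\mathcal M$. We shall see that admissible multipliers are described by the formula
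\begin{equation}\label{crit}
N=\Rea\bigl(F(|a|^2)\,\bar a\bigr)=F_1(|a|^2)\,a_1+F_2(|a|^2)\,a_2\,,
\end{equation}
where $F:\mathbb R\to\mathbb C$ is smooth.

\subsection{Construction of the bivectors}
\begin{prop}\label{p-suff}
For any $\Gamma$, every nowhere vanishing function of the form (\ref{crit}) is admissible.
\end{prop}
\begin{proof}
Take a smooth function $\chi(H)$ with $\chi'>0$ and put
\[
C=u\chi'(H)\,,\qquad \xi=\zeta/\chi'(H)\,,\qquad\mbox{so that}\qquad \eta=C\xi+ga\,.
\]
Then $(s,\xi_1,\xi_2,H,C)$ are global coordinates, and $X$ is tangent to the hypersurfaces $C=\mathrm{const}$. These will be the symplectic leaves, and in this proof all forms and differentials are taken along them.

Let $\vartheta=\dd\xi-ik\xi\,\dd s$. By (\ref{a-eq}),
\[
\theta:=\dd\eta-ik\eta\,\dd s=g\,\dd s+C\vartheta\,,\qquad
\theta_1\wedge\theta_2=C\sigma\,,\qquad \sigma:=(g\,\dd s+C\vartheta_1)\wedge\vartheta_2\,.
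\]
Since $\dd s(X)=C/\chi'$ and $\vartheta(X)=-g/\chi'$, we have
\begin{equation}\label{sigma}
\theta(X)=0\,,\qquad \sigma=\chi'\,i_X\mathrm{vol}\,,\qquad
\mathrm{vol}:=\dd s\wedge\vartheta_1\wedge\vartheta_2=\dd s\wedge\dd\xi_1\wedge\dd\xi_2\,.
\end{equation}
From $\dd\theta=ik\,\dd s\wedge\theta$ and $\dd\bar\eta=\bar\theta-ik\bar\eta\,\dd s$ we get
\[
\dd(\bar\eta\theta)=2i\,\theta_1\wedge\theta_2\,,\qquad \dd J=2g^{-2}\Rea(\bar\eta\theta)\,.
\]
Moreover, $\Rea(\bar\eta\theta)\wedge\Ima(\bar\eta\theta)=|\eta|^2\theta_1\wedge\theta_2$. Hence the form $\lambda=g^{-2}\Rea\bigl(F(J)\bar\eta\theta\bigr)$ satisfies
\[
\lambda(X)=0\,,\qquad \dd\lambda=-Ch\,\sigma\,,\qquad h:=2g^{-2}\frac{\dd}{\dd J}\bigl(JF_2(J)\bigr)\,.
\]

At $C=0$ we have $\eta=ga$ and $\theta=g\,\dd s$, so (\ref{crit}) says exactly that $\lambda=N\dd s$ there. Consequently
\[
\tau=\frac{N\dd s-\lambda}{C}
\]
is smooth on all of $\mathcal M$. It is a combination of $\dd s,\dd\xi_1,\dd\xi_2$. For $C\neq0$, and by continuity for $C=0$,
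\[
\dd\sigma=0\,,\qquad \dd\tau=h\sigma\,,\qquad \tau(X)=N/\chi'\,.
\]
Together with (\ref{sigma}) this gives $\tau\wedge\sigma=N\,\mathrm{vol}$.

Thus $(\sigma,\tau)$ is a stable Hamiltonian structure, and we apply the usual symplectization \cite{cv15}. For a constant $B$, the closed form
\begin{equation}\label{Omega}
\Omega=\dd(\chi\tau)+B\sigma=\chi'\,\dd H\wedge\tau+(B+\chi h)\,\sigma
\end{equation}
satisfies
\[
i_X\Omega=-N\dd H\,,\qquad \Omega\wedge\Omega=2\chi'N(B+\chi h)\,\dd H\wedge\mathrm{vol}\,.
\]
We may cut $F$ off outside a neighborhood of the range of $|a|^2$ without changing $N$, and then $h$ is bounded. For $\chi=\arctan H$ and large $B$, the form $\Omega$ is symplectic on every leaf. The Poisson bivector defined by $i_{P\dd G}\Omega=-\dd G$ has rank four everywhere, and $X=NP\dd H$.
\end{proof}

For a convex curve, (\ref{a-prop}) allows the choice $F=i$, and the bivector can be written explicitly.

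\begin{prop}\label{p-convex}
For any convex $\Gamma$,
\begin{equation}\label{P-conv}
\hat P=\frac1{a_2}\left[X\wedge\Bigl(\p_H-u\,\p_u+\tfrac12\vf{\zeta}\Bigr)
-\frac g2\,\bigl(\p_s+k\vf{i\zeta}\bigr)\wedge\vf{a}\right]
\end{equation}
is a Poisson bivector of rank four at every point of $\mathcal M$, and
\[
X=a_2(s)\,\hat P\dd H\,,\qquad \hat P\dd(ue^H)=0\,.
\]
In the variables $(s,u,z,v,w)$ its entries are polynomials in momenta with coefficients depending only on $s$.
\end{prop}
\begin{proof}
In the previous proof take $F=i$, $\chi=e^H$ and $B=0$, with no cutoff. Then $N=a_2>0$ and $h=2g^{-2}$, so (\ref{Omega}) is symplectic on every leaf. It remains to invert it. For $u\neq0$,
\[
u\,\Omega=\dd H\wedge C\tau+2g^{-2}\theta_1\wedge\theta_2\,,\qquad
C\tau=a_2\,\dd s+g^{-2}(\eta_1\theta_2-\eta_2\theta_1)\,.
\]
The frame on the leaves dual to $(\dd H,C\tau,\theta_1,\theta_2)$ is
\[
T=\p_H-u\,\p_u+\vf\zeta\,,\qquad Y=\frac{X}{ua_2}\,,\qquad
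e_1=\frac{\p_v}{u}+\frac{\eta_2}{g^2}Y\,,\qquad e_2=\frac{\p_w}{u}-\frac{\eta_1}{g^2}Y\,.
\]
Hence the Poisson bivector equals
\[
u\Bigl(Y\wedge T+\frac{g^2}{2}\,e_2\wedge e_1\Bigr)
=\frac{X}{a_2}\wedge\Bigl(T-\frac{\vf\eta}{2u}\Bigr)-\frac{g^2}{2u}\,\p_v\wedge\p_w\,.
\]
We substitute $\vf\eta=u\vf\zeta+g\vf a$ and
\[
X\wedge\vf a=u\bigl(\p_s+k\vf{i\zeta}\bigr)\wedge\vf a-ga_2\,\p_v\wedge\p_w\,.
\]
The terms with $u^{-1}$ cancel, and we obtain (\ref{P-conv}). The last assertion holds because $g\,\dd z=\dd H-u\,\dd u-v\,\dd v-w\,\dd w$.
\end{proof}

\subsection{Classification of the multipliers}
In the converse statement nothing is assumed about the Casimir functions of $P$ or about its dependence on momenta. We do assume that $a_1$ does not vanish identically on any interval. This holds, for example, if $\Gamma$ contains no circular arc, since by (\ref{a-eq}) both $a_2$ and $k=1/a_2$ would be constant on such an interval.

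\begin{prop}\label{p-nec}
Let $\nu$ be irrational, let $\Gamma$ be convex, and let $a_1\neq0$ on a dense set. A nowhere vanishing function $N(s)$ is admissible if and only if it has the form (\ref{crit}).
\end{prop}
\begin{proof}
Sufficiency is Proposition \ref{p-suff}. Let $N$ be admissible, with bivector $P$. The field $Z=X/N$ is Hamiltonian, so it preserves $P$, and it commutes with $\p_H$. Therefore $Q=P-Z\wedge\p_H$ satisfies
\[
Q\dd H=0\,,\qquad \mathcal L_ZQ=0\,.
\]
The trivector $Q\wedge X$ vanishes nowhere. Otherwise $Q$, and hence $P$, would be divisible by $X$ at some point, and $P$ would have rank at most two there. From now on we restrict $Q$ to the level $H=0$, with coordinates $(s,u,v,w)$.

\emph{Step 1: invariant bivectors for $u\neq0$.} On the set $u\eta\neq0$ pass to the coordinates $(s,u,\eta_1,\eta_2)$. Let
\[
Z_1=\eta_1\p_{\eta_1}+\eta_2\p_{\eta_2}\,,\qquad Z_2=\eta_1\p_{\eta_2}-\eta_2\p_{\eta_1}\,,
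\]
and let $Z_3$ be the derivative in $u$ at fixed $s$ and $\eta$. By (\ref{eta}), in these coordinates $Z=uN^{-1}(\p_s+kZ_2)$. So $Z$ commutes with $Z_1$ and $Z_2$, and $[Z,Z_3]=-Z/u$. Expand
\[
Q=f_0\,Z_1\wedge Z_2+Z\wedge(b_1Z_1+b_2Z_2+b_3Z_3)+(c_1Z_1+c_2Z_2)\wedge Z_3\,.
\]
The equation $\mathcal L_ZQ=0$ reads
\[
Z(f_0)=Z(b_3)=Z(c_j)=0\,,\qquad Z(b_j)=-c_j/u\,,\qquad j=1,2\,.
\]
Every trajectory lies on a compact torus $u,J=\mathrm{const}$, where $b_j$ is bounded. Hence $c_j=0$, and all the coefficients are first integrals. After one turn in $s$ the variable $\eta$ is multiplied by $e^{2\pi i\nu}$, so the trajectories are dense on these tori. Thus $f_0$, $b=b_1+ib_2$ and $b_3$ are smooth functions of $(J,u)$ for $J>0$, $u\neq0$.

\emph{Step 2: extension to $u=0$.} In the coordinates $(s,u,v,w)$ we have $uZ_1=\vf\eta$, $uZ_2=\vf{i\eta}$ and $uZ_3=u\,\p_u-\vf\zeta$. With $f=f_0|\eta|^2/u$ this gives
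\begin{equation}\label{uQ}
uQ=f\,\p_v\wedge\p_w+Z\wedge A\,,\qquad A=\vf{b\eta-b_3\zeta}+ub_3\,\p_u\,.
\end{equation}
Since $a_2>0$, the open set $\mathcal W=\{\eta_2\neq0\}$ contains both $\{u=0\}$ and $\{\zeta=0\}$. The relations
\[
Q\dd u=b_3Z\,,\qquad Q\dd s=-A/N
\]
show that $b_3$, and then $b$, extend smoothly to $\mathcal W$. By (\ref{uQ}) the same is true of $f$. Moreover $Q\wedge X=f\,\p_v\wedge\p_w\wedge\p_s$, so $f$ vanishes nowhere.

At $u=\zeta=0$ we have $Z=-gN^{-1}\p_v$ and $A=g\vf{ba}$, and (\ref{uQ}) becomes $Nf=g^2\Ima(ba)$. In other words,
\begin{equation}\label{Phi}
N=\Rea(\Phi\bar a)\big|_{u=\zeta=0}\,,\qquad \Phi:=ig^2\,\bar b/f\,.
\end{equation}
The function $\Phi$ is smooth on $\mathcal W$, and for $u\neq0$ it has the form $G(J,u)$ with $G$ smooth.

\emph{Step 3: smoothness in $J$ of the limit.} The identity $\Phi_wJ_s=\Phi_sJ_w$ holds for $u\neq0$, and hence on $\mathcal W$. Here $J_w=2g^{-2}u\eta_2$, while $J_s=2a_1$ at $u=0$. Since $a_1\neq0$ on a dense set, $\Phi_w=0$ at $u=0$. Therefore
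\[
\frac{\p G}{\p J}(J,u)=\frac{g^2\,\Phi_w}{2u\eta_2}
\]
also extends smoothly to $\mathcal W$. Repeating the argument, we see that every $\p_J^{\,l}G(J,u)$ does so.

Now restrict to $\zeta=0$, where $J=|a(s)|^2$ for all $u$. It follows that, as $u\to0$, the functions $G(\cdot,u)$ converge uniformly with all their derivatives on the range of $|a|^2$. This range is a closed interval of positive length. The limit is smooth on it and extends to a smooth function $F$ on $\mathbb R$. Then (\ref{Phi}) is (\ref{crit}).
\end{proof}

\subsection{Elliptic and generic cylinders}
Let us apply the criterion to $N=1$. Up to translations, a strictly convex curve is determined by its radius of curvature $\rho(\phi)=\dd s/\dd\phi$. This is an arbitrary positive element of the space $\mathcal E$ of smooth $2\pi$-periodic functions orthogonal to $\cos\phi$ and $\sin\phi$. In terms of $n(\phi)=a_2$, equation (\ref{a-eq}) gives
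\begin{equation}\label{n-eq}
a_1=n_\phi/\nu\,,\qquad n_{\phi\phi}+\nu^2n=\nu\rho\,,\qquad (|a|^2)_\phi=2\rho\,n_\phi/\nu\,.
\end{equation}

\begin{prop}\label{p-ell}
If $\Gamma$ is a circle or an ellipse, then $X=P\dd H$ for a smooth Poisson bivector of rank four at every point. If $\nu$ is irrational, no such bivector exists for a $C^\infty$-open and dense set of strictly convex curves.
\end{prop}
\begin{proof}
For a circle $a=i/k$ is constant, and we take $P=a_2\hat P$.

For a noncircular ellipse, choose the origin of $\phi$ at a vertex. Then $\rho$ is analytic, even and $\pi$-periodic, and $\rho_\phi\neq0$ on $(0,\pi/2)$. The periodic solution $n$ of (\ref{n-eq}) is unique, so it is also analytic, even and $\pi$-periodic. Thus $y=n_\phi$ solves $y_{\phi\phi}+\nu^2y=\nu\rho_\phi$ with $y(0)=y(\pi/2)=0$, that is,
\[
y(\phi)=-\frac1{\sin(\pi\nu/2)}\int_0^{\pi/2}
\sin\bigl(\nu\min(\phi,t)\bigr)\,\sin\bigl(\nu(\tfrac\pi2-\max(\phi,t))\bigr)\,\rho_\phi(t)\,\dd t\,.
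\]
This formula shows that $y\neq0$ on $(0,\pi/2)$ and that $y_\phi\neq0$ at both endpoints. The functions $n$ and $|a|^2=n^2+y^2/\nu^2$ are analytic in $\cos2\phi\in[-1,1]$, and
\[
\frac{\dd|a|^2}{\dd\cos2\phi}=-\frac{\rho\,y}{\nu\sin2\phi}
\]
has no zeros on this closed interval. Hence $n=n_0(|a|^2)$ for a smooth positive function $n_0$. The choice $F=i/n_0$ in Proposition \ref{p-suff} gives $N=1$.

For the second assertion, the map $\rho\mapsto n$ multiplies the $j$th Fourier coefficient by $\nu/(\nu^2-j^2)$, so it is a linear homeomorphism of $\mathcal E$. Morse functions with pairwise distinct critical values are open in $\mathcal E$. They are also dense. Indeed, approximate a nonconstant $n\in\mathcal E$ by such a function on the circle, and remove the small first harmonics by a small correction supported in a fixed closed interval where $n_\phi\neq0$.

Let $n$ be such a function. The derivative $n_\phi$ is orthogonal to $1$, $\cos\phi$ and $\sin\phi$, so it changes sign at least four times. (This is the Sturm--Hurwitz argument: otherwise a trigonometric polynomial of degree one would have the same sign as $n_\phi$.) By (\ref{n-eq}), $|a|^2$ is a Morse function with the same critical points as $n$. Its critical values are those of $n^2$, and they are distinct since $n>0$.

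Choose a critical value $r^2$ of $|a|^2$ that is neither the largest nor the smallest. The function $|a|^2$ crosses this level both upwards and downwards. The crossings are regular points, because the only critical point on the level is a strict local extremum. So $a$ takes three distinct values on the circle $|a|=r$, with $a_1>0$, $a_1<0$ and $a_1=0$. If $N=1$ were admissible, Proposition \ref{p-nec} would place all three on the straight line $\Rea\bigl(F(r^2)\bar a\bigr)=1$, which is impossible.
\end{proof}

Thus, for a solid ball in a generic strictly convex cylinder, the drop of rank in Proposition \ref{p-main} and the change of time in Proposition \ref{p-convex} cannot both be avoided.

\section{Other potentials}
In this section we return to the coordinates $(s,u,z,v,w)$.

\subsection{Free rolling}
Let $U=0$, as in (\ref{old}). By (\ref{a-eq}) the time derivative of $\Rea(\bar a\zeta)$ equals $uv$. Hence
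\[
K=uz-a_1v-a_2w
\]
is a single-valued first integral.

\begin{prop}\label{p-free}
Let $U=0$ and let $\Gamma$ be arbitrary.
\begin{enumerate}
\item On the set $H>0$, that is, outside the states of rest, $X=P\dd H$ for the Poisson bivector
\[
P=\frac{1}{2H}\,X\wedge\bigl(u\,\p_u+\vf\zeta\bigr)+\vf{i\zeta}\wedge\p_z\,.
\]
Its rank is four for $u\zeta\neq0$.
\item On the whole of $\mathcal M$, $X=\tilde P\dd K$ for the Poisson bivector $\tilde P$ with nonzero brackets
\[
\{s,z\}=1\,,\qquad \{v,z\}=a_2-kw\,,\qquad \{w,z\}=kv-a_1\,,\qquad \{v,w\}=u\,.
\]
Its rank is four for $u\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
Here $X=u\,\p_s+v\,\p_z+ku\vf{i\zeta}$. The field $D=(2H)^{-1}(u\,\p_u+\vf\zeta)$ satisfies $D(H)=1$ and $[D,X]=X/(2H)$. The fields $D$, $\vf{i\zeta}$ and $\p_z$ commute pairwise. Also $[X,\p_z]=0$ and $[X,\vf{i\zeta}]=w\,\p_z$. So $Q=\vf{i\zeta}\wedge\p_z$ is Poisson and is preserved by $X$ and $D$, and (\ref{hoj}) applies. Since $Q\dd H=0$, we get $P\dd H=X$. The rank follows from $P\wedge P=2u\,\p_s\wedge D\wedge Q$.

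For the second part, use the coordinates $(s,u,v,w,K)$ on the set $u\neq0$. In them $X$ has the form (\ref{X}) with $g=0$. As in Proposition \ref{p-main}, $\tilde P=X\wedge\p_K+u\,\p_v\wedge\p_w$ is a Poisson bivector of rank four, and $\tilde P\dd K=X$. Substituting $z=(K+a_1v+a_2w)/u$ gives the stated brackets. They are smooth at $u=0$, so both identities extend by continuity.
\end{proof}

The first bivector is singular at the states of rest, and the second has a Hamiltonian different from the energy. One of these defects is unavoidable, and not only for cylinders. Hamiltonization of a ball on a general surface was discussed by Borisov and Mamaev \cite{bm05}, who pointed out the role of a Casimir function in dimension five. A local Casimir function is enough to give an obstruction.

\begin{prop}\label{p-no}
Let $U=0$, and let $q_0$ be a non-umbilic point of an arbitrary smooth surface $\Sigma$. In no neighborhood of the state of rest $x_0=(q_0,V=0,w=0)$ can equations (\ref{surf}) be written as $X=NP\dd H$ with a smooth function $N$ and a smooth Poisson bivector $P$, whatever its rank.
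\end{prop}
\begin{proof}
Suppose that they can. Choose coordinates $q_1,q_2$ on $\Sigma$ and an orthonormal frame equal to $\p_{q_1},\p_{q_2}$ at $q_0$. Let $V_1,V_2$ be the components of $V$ in this frame. Since $\dd H(x_0)=0$, comparison of the linear terms in $X=NP\dd H$ gives
\[
NP\dd V_j=\p_{q_j}\,,\qquad NP\dd w=0\qquad\mbox{at }x_0\,.
\]
So $N(x_0)\neq0$, and at $x_0$ we have $\{q_i,V_j\}=\delta_{ij}/N$ and $\{V_1,V_2\}=0$. Therefore $P$ has the maximal rank four near $x_0$. It has a local Casimir function $C$ whose differential spans $\ker P$, and $C_w(x_0)\neq0$.

All points with $V=0$ are equilibria, and at them $\dd H=w\,\dd w$. Hence $P\dd w=0$ at these points for $w\neq0$, and by continuity for $w=0$. So $\dd C$ is proportional to $\dd w$ on $\{V=0\}$, which means that
\[
C=C_0(w)+O(|V|^2)\,,\qquad C_{q_j}=O(|V|^2)\,,\qquad C_{V_j}=O(|V|)\,,\qquad C_0'(0)\neq0\,.
\]
On the hypersurface $w=0$, equations (\ref{surf}) give $\dot q_j=O(|V|)$ and $\dot V_j=O(|V|^2)$. Consequently
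\[
0=X(C)=\nu\,C_0'(0)\,(\gamma\times V,SV)+O(|V|^3)\,.
\]
Thus $SV$ is parallel to $V$ for every $V$, and $q_0$ is umbilic. This is a contradiction.
\end{proof}

This applies to a cylinder at any point with $k\neq0$, and also, for example, to a triaxial ellipsoid. In particular, no bivector polynomial in momenta, of any degree, removes the last term in (\ref{old}) with a smooth multiplier.

\subsection{An arbitrary potential}
For a smooth potential $U(z)$ we use only the integrals $u$ and
\[
E=\tfrac12(v^2+w^2)+U(z)\,,\qquad H=\tfrac12u^2+E\,.
\]
Let $\Pi$ be the standard Jacobian Poisson bivector on $\mathbb R^3$ with Casimir function $E$:
\[
\{z,v\}=w\,,\qquad \{v,w\}=U'(z)\,,\qquad \{w,z\}=v\,.
\]
Then equations (\ref{eqm}) take the form
\begin{equation}\label{X-Pi}
X=u\,\p_s-\Pi\dd w+ku\,\Pi\dd z\,.
\end{equation}

\begin{prop}\label{p-pot}
Let $U\geq U_0$, and put $\Delta=1+E-U_0-w$. For any $\Gamma$,
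\[
P=\Pi+\frac{u}{\Delta}\,X\wedge\p_u
\]
is a smooth Poisson bivector on $\mathcal M$ with Casimir function $E$. It has rank four where $u\neq0$ and $\dd E\neq0$, and
\[
X=\frac{\Delta}{u^2}\,P\dd H\qquad\mbox{for }u\neq0\,.
\]
\end{prop}
\begin{proof}
We have $\Delta\geq1+w^2/2-w\geq1/2$, so $P$ is smooth. For $u\neq0$, the function $p=-\Delta/u-kz$ can replace $u$ as a local coordinate. In the coordinates $(s,p,z,v,w)$ consider the Poisson bivector $P_0=\p_s\wedge\p_p+\Pi$. Differentiating $u(p+kz)=-\Delta$ and using $P_0\dd E=0$, we get
\[
\frac{\Delta}{u}\,P_0\dd u=u\,\p_s-\Pi\dd w+ku\,\Pi\dd z-uk'z\,\p_p\,.
\]
By (\ref{X-Pi}), $\{x,u\}=uX(x)/\Delta$ for $x=s,z,v,w$. The brackets among these four variables are those of $\Pi$. Hence $P=P_0$, and the Jacobi identity holds for $u\neq0$ and, by continuity, everywhere. Finally,
\[
P\dd H=u\,P\dd u=\frac{u^2}{\Delta}\,X\,,\qquad
P\wedge P=\frac{2u^2}{\Delta}\,\Pi\wedge\p_s\wedge\p_u\,.
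\]
\end{proof}

\section{Conclusion}
In a gravitational field the St\"{u}bler model is Hamiltonian on its whole five-dimensional phase space, with the mechanical energy as Hamiltonian and with the polynomial brackets (\ref{br}). For convex cylinders the rank can be made equal to four everywhere. Whether this requires a change of time is decided, under the assumptions of Proposition \ref{p-nec}, by the plane curve $a(s)$. Without gravity, the states of rest are the only obstruction to a Hamiltonian form with the energy as Hamiltonian.

Two questions are not settled here. We have not classified the admissible multipliers for rational $\nu$, for nonconvex curves, or when $a_1$ vanishes on an interval. Also, the multiplier of Proposition \ref{p-pot} depends on momenta and is singular at $u=0$, and we do not know for which nonlinear potentials it can be made smooth.

\begin{thebibliography}{99}

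\bibitem{av21} M. Avenda\~{n}o-Camacho, C. C. Garc\'{\i}a-Mendoza, J. C. Ru\'{\i}z-Pantale\'{o}n, E. Velasco-Barreras, \emph{Geometrical aspects of the Hamiltonization problem of dynamical systems}, arXiv:2103.00458.

\bibitem{bal14} P. Balseiro, \emph{The Jacobiator of nonholonomic systems and the geometry of reduced nonholonomic brackets}, arXiv:1301.1091.

\bibitem{by21} P. Balseiro, L. P. Yapu, \emph{Conserved quantities and Hamiltonization of nonholonomic systems}, arXiv:1904.00235.

\bibitem{bbm16} I. A. Bizyaev, A. V. Borisov, I. S. Mamaev, \emph{The Hojman construction and Hamiltonization of nonholonomic systems}, SIGMA, v.12, 012, 2016.

\bibitem{bbm11} A. V. Bolsinov, A. V. Borisov, I. S. Mamaev, \emph{Hamiltonization of non-holonomic systems in the neighborhood of invariant manifolds}, Regul. Chaotic Dyn., v.16, 443--464, 2011.

\bibitem{bm05} A. V. Borisov, I. S. Mamaev, \emph{Hamiltonization of nonholonomic systems}, arXiv:nlin/0509036.

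\bibitem{bmk02} A. V. Borisov, I. S. Mamaev, A. A. Kilin, \emph{The rolling motion of a ball on a surface. New integrals and hierarchy of dynamics}, Regul. Chaotic Dyn., v.7, no.2, 2002; arXiv:nlin/0303024.

\bibitem{bmt14} A. V. Borisov, I. S. Mamaev, A. V. Tsiganov, \emph{Non-holonomic dynamics and Poisson geometry}, Russian Math. Surveys, v.69, 481--538, 2014.

\bibitem{cccf} T. Chumley, S. Cook, C. Cox, R. Feres, \emph{Rolling and no-slip bouncing in cylinders}, arXiv:1808.08448.

\bibitem{cv15} K. Cieliebak, E. Volkov, \emph{First steps in stable Hamiltonian topology}, J. Eur. Math. Soc., v.17, 321--404, 2015.

\bibitem{hoj96} S. A. Hojman, \emph{The construction of a Poisson structure out of a symmetry and a conservation law of a dynamical system}, J. Phys. A, v.29, 667--674, 1996.

\bibitem{ram04} A. Ramos, \emph{Poisson structures for reduced non-holonomic systems}, arXiv:math-ph/0401054.

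\bibitem{rou55} E. J. Routh, \emph{Advanced Dynamics of a System of Rigid Bodies}, Dover, New York, 1955.

\bibitem{stub09} E. St\"{u}bler, Zeitschrift f\"{u}r Mathematik und Physik, v.57, 1909.

\bibitem{ts13} A. V. Tsiganov, \emph{On the nonholonomic St\"{u}bler model}, arXiv:1311.0957.

\bibitem{ts13b} A. V. Tsiganov, \emph{Poisson structures for two nonholonomic systems with partially reduced symmetries}, arXiv:1311.3386.

\end{thebibliography}
\end{document}
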